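\documentclass[11pt,leqno,oneside,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.2truein]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Left orders, contact forms on graph manifolds, and L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph manifold with a left-orderable fundamental group is not an L-space, by a theorem of Boyer and Clay. We give a short proof which does not use foliations. A left order assigns a slope to each torus in a decomposition of the manifold, and from these slopes we write down a positive and a negative contact form dominated by the same closed $2$-form. Beyond textbook facts, the only result assumed is the Ozsv\'ath--Szab\'o obstruction to symplectic semi-fillings of L-spaces.
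\end{abstract}

\maketitle

\section{Introduction}

Boyer, Gordon and Watson conjectured in \cite{BGW} that, among irreducible rational homology $3$-spheres, the L-spaces are exactly those whose fundamental groups cannot be left-ordered. (By convention, the trivial group is not left-orderable.) This paper gives a new proof of the following case of the conjecture.

\begin{theorem}[Boyer--Clay \cite{BC2}] \label{main}
Let $W$ be a graph manifold rational homology $3$-sphere. If $\pi_1(W)$ is left-orderable, then $W$ is not an L-space.
\end{theorem}

The original proof begins with the taut foliation which \cite{BC1} constructs from a left order. That foliation need not be smooth, so the Eliashberg--Thurston theorem \cite{ET} does not apply to it, and most of \cite{BC2} is spent replacing it by smooth foliations on submanifolds of $W$. One can instead apply the approximation theorem for $C^0$ foliations of Bowden \cite{Bo} and Kazez--Roberts \cite{KR}. A Floer-theoretic treatment of graph manifolds, which also draws on \cite{BC1} and which yields the converse of Theorem \ref{main}, is given in \cite{HRRW, Ra}.

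We pass directly from the order to contact forms.

\begin{theorem} \label{forms}
Let $W$ be an oriented, prime graph manifold rational homology $3$-sphere with left-orderable fundamental group. Then $W$ carries a positive contact form $\alpha^+$, a negative contact form $\alpha^-$ and a closed $2$-form $\omega$ such that $\alpha^\pm \wedge \omega > 0$.
\end{theorem}

Theorem \ref{main} follows from this and \cite[Theorem 1.4]{OS1}, just as in \cite{BC2}. To prove Theorem \ref{forms} we cut $W$ into solid tori and copies of $P \times S^1$, where $P$ is a pair of pants. The order gives three slopes on the boundary of each $P \times S^1$. If none is the slope of the fibre, they satisfy an arithmetic inequality, and this inequality is what is needed to use the standard contact form on the unit cotangent bundle of $P$. Otherwise we use an $S^1$-invariant form. The slopes are never altered, so there is no induction over the pieces of $W$. We use no approximation theorem, no computation of Floer homology, and no previously known case of Theorem \ref{main}.

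Several ingredients have earlier sources. Slopes are attached to orders as in \cite{BC1}. The inequality (Proposition \ref{JN}) is a form of the theorem of Jankins--Neumann and Naimi \cite{JN, Na}, which was reproved by Calegari and Walker \cite{CW}. We include a short proof. It combines the monotone maps of \cite{CW} with a minimality argument, a discrete analogue of the maximal twisting arguments of \cite{Gg, Ma}. The two contact models go back to Lutz \cite{Lu} and to the normal forms used by Massot \cite{Ma}. The calculations near a torus are instances of Giroux's methods \cite{Gi1, Gi2}, and Lemma \ref{collar}(2) is an explicit version of a step in \cite[\S 8]{BC2}, whose authors acknowledge a suggestion of Bowden. Massoni and Zung \cite{MZ} have recently made a general study of the boundary slopes of contact structures transverse to a flow.

Slopes are defined in \S \ref{sec: slopes} and the inequality is proved in \S \ref{sec: inequality}. Contact forms are constructed on thickened tori in \S \ref{sec: tori} and on $P \times S^1$ in \S \ref{sec: blocks}. In \S \ref{sec: proof} we assemble them and deduce both theorems.

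\section{Slopes determined by a left order} \label{sec: slopes}

Until the proof of Theorem \ref{main}, $W$ is as in Theorem \ref{forms} and $<$ is a fixed left order on $\pi_1(W)$. Thus $W$ is irreducible and $\pi_1(W)$ is infinite and torsion free. We write $S^1 = \R/2\pi\Z$.

\subsection{Blocks}

A {\it block} is a copy of $P \times S^1$, where $P$ is a pair of pants with boundary circles $c_1, c_2, c_3$.

\begin{lemma} \label{decomposition}
$W$ can be cut along separating tori into blocks and solid tori so that

$(1)$ the fibre of each block is non-trivial in $\pi_1(W)$;

$(2)$ each solid torus is attached to a block, and its meridian has geometric intersection number at least $2$ with the fibre of that block.
\end{lemma}

\begin{proof}
Every torus in $W$ separates, so the base of each JSJ piece is a sphere or projective plane, possibly with holes. In the second case, split off the twisted $I$-bundle over the Klein bottle lying above a M\"obius band, and refibre it over $D^2(2,2)$. The rest of the piece is not a solid torus, because a Dehn filling of this $I$-bundle has finite fundamental group or is $S^1 \times S^2$ or $\R P^3 \# \R P^3$. If the rest is $T^2 \times I$, absorb it into a neighbour.

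Each piece now has an orientable base of genus zero, whose boundary circles and cone points number at least three in total. Its regular fibre is non-trivial in $\pi_1(W)$, since either it lies on an incompressible torus or the piece is all of $W$ and $\pi_1(W)$ is infinite. Cut out fibred neighbourhoods of the exceptional fibres, and cut what remains of the base into pairs of pants.
\end{proof}

Fix such a decomposition, with linear gluing maps. On each of its tori $T$ we identify homomorphisms $\pi_1(T) \to \R$ with constant $1$-forms.

Choose a point on each torus, and in each block join the three chosen points by a tripod which projects injectively to $P$. The tripods form a tree, which we use as the base point of $W$. Each $\pi_1(T)$ then has a definite homomorphism to $\pi_1(W)$.

In each block, orient the fibre so that its class $h \in \pi_1(W)$ satisfies $h > 1$. Orient $P$ so that $P \times S^1$ has the orientation of $W$, and orient the $c_j$ as its boundary. The image of the fundamental group of $T_j = c_j \times S^1$ is generated by $h$ and the class $\gamma_j$ of $c_j$. With a suitable numbering,
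\[ \gamma_3\gamma_2\gamma_1 = 1 \quad \text{and} \quad h\gamma_j = \gamma_j h. \]
Call the index $j$ {\it exceptional} if $T_j$ bounds one of the solid tori of the decomposition.

\subsection{Slopes}

For each torus $T$ there is a non-zero homomorphism $\ell_T : \pi_1(T) \to \R$ such that
\[ \ell_T(\gamma) > 0 \ \Longrightarrow \ \gamma > 1 \text{ in } \pi_1(W). \]
Indeed, the image of $\pi_1(T)$ is an ordered copy of $\Z$ or $\Z^2$, and the positive cone of an order on $\Z^2$ lies in a closed half-plane. Fix one $\ell_T$ for each $T$. The {\it slopes} of a block are
\[ \tau_j = \ell_{T_j}(\gamma_j)/\ell_{T_j}(h) \in [-\infty, +\infty], \qquad j = 1,2,3. \]
The denominator is non-negative, and when it vanishes $\tau_j$ is given the sign of the numerator. The block is {\it horizontal} if its slopes are all finite, and {\it vertical} otherwise.

\begin{lemma} \label{slopes}
$(1)$ Let $q \geq 1$. If $p/q < \tau_j$ then $h^p < \gamma_j^q$, and if $p/q > \tau_j$ then $h^p > \gamma_j^q$.

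$(2)$ If $j$ is exceptional, then $\tau_j = n/m$ in lowest terms, where $m \geq 2$ and $\gamma_j^m = h^n$.

$(3)$ Both $+\infty$ and $-\infty$ occur among the slopes of a vertical block.
\end{lemma}

\begin{proof}
For (1), apply $\ell_{T_j}$ to $h^{-p}\gamma_j^q$. Assertion (2) follows from (1) and Lemma \ref{decomposition}(2). For (3), suppose that $\tau_1 = +\infty$ and $\tau_2, \tau_3 > -\infty$. For large $n$ the elements $\gamma_3h^n$, $\gamma_2h^n$ and $\gamma_1h^{-2n}$ are positive and have product $1$, which is absurd. The other cases are symmetric.
\end{proof}

\section{The slopes of a horizontal block} \label{sec: inequality}

This section is devoted to the following proposition.

\begin{proposition} \label{JN}
For each horizontal block there are integers $q \geq 1$ and $p_1, p_2, p_3$ such that
\[ p_1 + p_2 + p_3 = -1 \quad \text{and} \quad p_j/q \leq \tau_j \quad (j = 1,2,3), \]
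the inequality being strict when $j$ is exceptional.
\end{proposition}

Since the $p_j$ can always be lowered, it is enough to achieve $\sum p_j \geq -1$.

\subsection{Step maps}

All maps $\R \to \R$ in this subsection are non-decreasing and commute with $x \mapsto x+1$. Such a map $g$ has a translation number $\rho(g) = \lim g^n(x)/n$, which is independent of $x$ and monotone in $g$. On homeomorphisms, $\rho$ is continuous.

A {\it periodic set} is the preimage $X \subset \R$ of a non-empty finite subset of $\R/\Z$, and its {\it size} is the cardinality of that subset. We write $\lfloor \cdot \rfloor_X$ and $\lceil \cdot \rceil_X$ for rounding down and up to $X$. A {\it step map} is a map whose image is a periodic set.

A triple $(g_1, g_2, g_3)$ of step maps is {\it positive} if $g_3g_2g_1(x) > x$ for all $x$. This property is invariant under cyclic permutation, for if $g_1g_3g_2(y) \leq y$ then $x = g_3g_2(y)$ satisfies $g_3g_2g_1(x) \leq x$. A positive triple is {\it reduced} if it minimises the sum of the sizes of the three images among all positive triples $(g_1', g_2', g_3')$ with $\rho(g_j') \leq \rho(g_j)$ for each $j$. Any positive triple can be replaced by a reduced one without increasing its translation numbers.

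\begin{lemma} \label{reduced}
In a reduced triple the images $X_j$ of the $g_j$ have a common size $q$, and $g_j$ shifts $X_j$ by $p_j$ places, where $\gcd(p_j, q) = 1$. Thus $\rho(g_j) = p_j/q$. Moreover, $\sum p_j \geq -1$.
\end{lemma}

\begin{proof}
Let $X \subseteq X_j$ be the preimage of a periodic orbit of $g_j$ on $X_j/\Z$. The map $g_j \circ \lceil \cdot \rceil_X$ is at least $g_j$, has the same translation number, and has image $X$. Hence $X = X_j$ by minimality.

Next, with indices modulo $3$, the map $g_{j+1} \circ \lfloor \cdot \rfloor_{X_j}$ is at most $g_{j+1}$, has the same composite with $g_j$, and has image $g_{j+1}(X_j)$. Hence $g_{j+1}(X_j) = X_{j+1}$ by minimality. So the three sizes are equal, and $g_{j+1} : X_j \to X_{j+1}$ is an increasing bijection. This proves all but the last assertion.

List $X_1$ in increasing order as $(x_i)_{i \in \Z}$ and put $y_i = g_2(x_i)$ and $z_i = g_3(y_i)$. Then $g_1(z_i) = x_{i+d}$, where $d \geq 1$ by positivity. From $g_2(y_{i - p_2}) = y_i < y_{i+1} = g_2(x_{i+1})$ we obtain the first of the inequalities
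\[ y_i < x_{i + p_2 + 1}, \qquad z_i < y_{i + p_3 + 1}, \qquad x_{i+d} < z_{i + p_1 + 1}, \]
and the other two follow in the same way. Chaining them gives $x_d < x_{p_1 + p_2 + p_3 + 3}$. Therefore $\sum p_j \geq d - 2 \geq -1$.
\end{proof}

\subsection{Step maps from a horizontal block}

Let $G$ be the subgroup of $\pi_1(W)$ generated by $h$ and the $\gamma_j$. Like any non-trivial countable left-ordered group, $G$ acts on $\R$ by increasing homeomorphisms so that $g \mapsto g(0)$ is strictly increasing and unbounded in both directions (see the proof of \cite[Theorem 6.8]{Gh}). The slopes are finite and $h$ is central, so Lemma \ref{slopes}(1) shows that every element of $G$ lies between two powers of $h$. Thus $h$ has no fixed point, and after a conjugation fixing $0$ we have $h(x) = x+1$. If $f_j$ denotes the action of $\gamma_j$, then
\[ f_3f_2f_1 = \mathrm{id} \quad \text{and} \quad \rho(f_j) = \tau_j, \]
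again by Lemma \ref{slopes}(1). Given a periodic set $X$, put $Y = f_2(X)$ and
\begin{equation} \label{triple}
g_1(x) = \lceil f_1(x) \rceil_X, \qquad g_2(x) = f_2(\lfloor x \rfloor_X), \qquad g_3(x) = f_3(\lfloor x \rfloor_Y) + \delta.
\end{equation}
Here $\delta > 0$ is so small that $\lfloor z + \delta \rfloor_Y = \lfloor z \rfloor_Y$ for $z \in f_3(Y)$, so it has no effect on $\rho(g_3)$. The triple is positive, since $g_3g_2g_1(x) = f_3f_2(\lceil f_1(x) \rceil_X) + \delta \geq x + \delta$.

Call $X$ {\it generic} if $f_2(X) \cap X = \emptyset$ when $2$ is exceptional, and $f_3(Y) \cap Y = \emptyset$ when $3$ is exceptional.

\begin{lemma} \label{generic}
For $j = 2,3$ we have $\rho(g_j) \leq \tau_j$. The inequality is strict if $X$ is generic and $j$ is exceptional.
\end{lemma}

\begin{proof}
We may omit $\delta$, and then $g_j \leq f_j$. Suppose that $X$ is generic and $j$ is exceptional. Then $g_j < f_j$ on the image of $g_j$. Choose $x$ in this image and $k \geq 1$ such that $g_j^k(x) - x \in \Z$ and $f_j^k$ is a translation, as we may by Lemma \ref{slopes}(2). Then $k\rho(g_j) = g_j^k(x) - x < f_j^k(x) - x = k\tau_j$.
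\end{proof}

\begin{proof}[Proof of Proposition \ref{JN}]
Put $\tau = \tau_1 + \tau_2 + \tau_3$.

\medskip
{\bf Case 1}. $\tau \geq 0$.

This case is pure arithmetic. Lower the $\tau_j$ until $\tau = 0$, keeping the exceptional ones non-integral. Their fractional parts $\{\tau_j\}$ then sum to $0$, $1$ or $2$. If the sum is at most $1$, take $q = 1$. If it is $2$, no $\tau_j$ is an integer, and we use the pigeonhole principle to choose $q \geq 1$ with every $(q+1)\tau_j$ very near an integer. Then $\{q\tau_j\}$ is near $1 - \{\tau_j\}$, so it is non-zero, and the integer $\sum \{q\tau_j\}$ equals $1$. In either event $p_j = \lfloor q\tau_j \rfloor$ will do.

\medskip
{\bf Case 2}. $\tau < 0$ and some index is not exceptional.

After a cyclic permutation this index is $1$. Choose $0 < \epsilon \leq |\tau|/2$ such that $(\tau_1, \tau_1 + \epsilon]$ contains no fraction of denominator at most $2/|\tau|$. An exceptional $f_j$ has no fixed point on $\R/\Z$, so by choosing points one at a time we can find generic sets $X$ with arbitrarily small gaps. Take one for which $\rho(g_1) \leq \tau_1 + \epsilon$. Lemma \ref{reduced} gives fractions $p_j/q \leq \rho(g_j)$ with $\sum p_j \geq -1$. Summing, we find $-1/q \leq \tau + \epsilon \leq \tau/2$. Hence $q \leq 2/|\tau|$, and so $p_1/q \leq \tau_1$. Lemma \ref{generic} deals with $j = 2, 3$.

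\medskip
{\bf Case 3}. $\tau < 0$ and all three indices are exceptional.

(This happens only when $W$ is a Seifert manifold with three exceptional fibres.) Suppose that the proposition fails. Permute cyclically so that the denominator $q$ of $\tau_1$ is the largest of the three. By Lemma \ref{slopes}(2), a further conjugation fixing $0$ makes $f_1$ the translation by $\tau_1$. Let $X = \frac1q \Z$, the orbit of $0$ under $\langle \gamma_1, h \rangle$. If $Y = f_2(X)$ met $X$, then $\gamma_2$ would lie in this subgroup, all the $f_j$ would be translations, and $\tau$ would vanish. As $f_3(Y) = X$, it follows that $X$ is generic.

The images of the maps \eqref{triple} all have size $q$, and $\rho(g_1) = \tau_1$. If this triple were not reduced, Lemma \ref{reduced} would give fractions of denominator less than $q$. The first of them could not equal $\tau_1$, so the proposition would hold. Thus the triple is reduced, and we obtain fractions in lowest terms
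\[ p_1/q = \tau_1, \qquad p_2/q < \tau_2, \qquad p_3/q < \tau_3. \]
Here $\sum p_j = -1$ because $\tau < 0$. Since $g_2$ shifts $Y$ by $p_2$ places, $x + p_2/q < f_2(x) < x + (p_2+1)/q$ for $x \in X$. As $f_3^{-1} = f_2f_1$, this gives
\begin{equation} \label{lower}
f_j(x) > x + p_j/q \qquad (x \in X, \ j = 2,3).
\end{equation}

Fix $j \in \{2,3\}$ and choose integers $m, n$ with $nq - mp_j = 1$ and $0 < m < q$. We claim that $\tau_j = n/m$. For each $i$, the fractions $\lfloor mp_i/q \rfloor/m$ and $\lfloor (q-m)p_i/q \rfloor/(q-m)$ are less than $\tau_i$, and their numerators sum to $p_i - 1$. So the six numerators sum to $-4$. If $n/m < \tau_j$, we may raise $\lfloor mp_j/q \rfloor = n-1$ to $n$. The numerators over $m$, or those over $q-m$, then sum to at least $-1$, and the proposition holds. Hence $p_j/q < \tau_j \leq n/m$. Every fraction strictly between the Farey neighbours $p_j/q$ and $n/m$ has denominator greater than $q$, and the claim follows.

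By Lemma \ref{slopes}(2), $m \geq 2$ and $f_j^m(x) = x + n$. For $x \in X$ the sequence $f_j^k(x - kp_j/q)$ is strictly increasing in $k$ by \eqref{lower}, and its value at $k = m$ is $x + 1/q$. Comparing $k = 2$ with $k = m$ and writing $d_j = (2p_j+1)/q$, we obtain
\[ f_j^2(x) \leq x + d_j \qquad (x \in X, \ j = 2,3). \]
Equality is possible only if $m = 2$, in which case $\tau_j = d_j/2$. Since $d_2 + d_3 = -2\tau_1$,
\[ f_2(x) \leq f_2^{-1}(x + d_2) = f_1f_3(x + d_2) \leq f_1f_3^{-1}(x - 2\tau_1) = f_2(x - \tau_1) + \tau_1 \]
for $x \in X$. So $f_2(x) - x$ does not decrease when $x$ is replaced by $x - \tau_1$. After $q$ such steps it returns to its initial value, so both inequalities are equalities. Then $\tau_2 + \tau_3 = (d_2+d_3)/2 = -\tau_1$, contrary to $\tau < 0$.
\end{proof}

\section{Contact forms on thickened tori} \label{sec: tori}

Let $T$ be an oriented torus. Write a $1$-form on $\R \times T$ as $\alpha = \eta_t + w_t\,dt$, where $\eta_t$ is a $1$-form and $w_t$ a function on $T$. With a dot for $\partial/\partial t$, and with $dw_t$ and $d\eta_t$ computed on $T$,
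\begin{equation} \label{contact}
\alpha \wedge d\alpha = dt \wedge (\dot\eta_t \wedge \eta_t + \eta_t \wedge dw_t + w_t\,d\eta_t).
\end{equation}

\begin{lemma} \label{smoothing}
Let $\alpha'$ on $\{t \leq 0\}$ and $\alpha''$ on $\{t \geq 0\}$ be contact forms of the same sign which induce the same form $\eta_0$ on $\{0\} \times T$. For small $\delta > 0$ there is a smooth contact form which agrees with them outside $[0,\delta] \times T$ and satisfies $\eta_t = \eta_0 + O(\delta)$ for $0 \leq t \leq \delta$.
\end{lemma}

\begin{proof}
Extend $\alpha'$ smoothly past $t = 0$. Since $\int_0^\delta dt/t$ diverges, there is a function $\chi(t) \in [0,1]$ which vanishes near $(-\infty, 0]$, equals $1$ for $t \geq \delta$, and satisfies $|t\dot\chi| \leq \delta$. Put $\alpha = (1-\chi)\alpha' + \chi\alpha''$. As $\eta_t'' - \eta_t' = O(t)$, the following hold for $0 \leq t \leq \delta$ up to errors which are $O(\delta)$ in $C^1(T)$: the form $\eta_t$ equals $\eta_0$, and $(\dot\eta_t, w_t)$ is a convex combination of $(\dot\eta'_0, w'_0)$ and $(\dot\eta''_0, w''_0)$. For fixed $\eta_t$, the right side of \eqref{contact} is linear in $(\dot\eta_t, w_t)$. So $\alpha$ is contact when $\delta$ is small.
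\end{proof}

A contact form can be multiplied by any positive function, so we can also glue when the two induced forms are only positively proportional.

Fix a non-zero constant $1$-form $\zeta$ on $T$ and call a $1$-form $\eta$ on $T$ {\it admissible} if $\zeta \wedge \eta > 0$. Write $\eta \prec \eta'$ if there is a positive contact form on $[0,1] \times T$ for which every $\eta_t$ is admissible and $\eta_0, \eta_1$ are positively proportional to $\eta, \eta'$. By Lemma \ref{smoothing}, this relation is transitive.

A {\it wave} is a smooth function $S^1 \to \R$ which has at least one zero and whose zeros are all simple.

\begin{lemma} \label{collar}
$(1)$ If $\eta$ and $\eta'$ are admissible and $\eta' \wedge \eta > 0$, then $\eta \prec \eta'$.

$(2)$ Let $y : T \to S^1$ be linear, with $dy$ admissible. Then $dy + u_0(y)\zeta \prec dy + u_1(y)\zeta$ for any two waves $u_0$ and $u_1$.
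\end{lemma}

\begin{proof}
For (1), take $\eta_t = (1-t)\eta + t\eta'$ and $w_t = 0$ in \eqref{contact}.

For (2), write $u_0 = R_0 \sin \phi_0$, where $R_0$ is a positive function and $\phi_0 : S^1 \to S^1$ has positive derivative. Choose $\phi_*$ of the same degree, with positive derivative, such that $\sin \phi_* < 0$ outside an arc on which $u_1 > 0$. There is a positive function $R_*$ with $u_* = R_* \sin\phi_* < u_1$: near each point either a large or a small constant will do, and we combine these by a partition of unity. By (1), $dy + u_*\zeta \prec dy + u_1\zeta$.

Now interpolate linearly from $(R_0, \phi_0)$ to $(R_*, \phi_*)$, using lifts of the angles, to get functions $R$ and $\phi$ of $(t,y)$. Put $\eta_t = dy + u\zeta$ with $u = R\sin\phi$, and $w_t = -LR\cos\phi$. Then \eqref{contact} becomes
\[ (\dot u + LR^2\,\partial_y\phi)\; dt \wedge \zeta \wedge dy, \]
which is positive for a large constant $L$. Hence $dy + u_0\zeta \prec dy + u_*\zeta$.
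\end{proof}

\section{Contact forms on blocks} \label{sec: blocks}

On a block, let $\theta \in S^1$ be the fibre coordinate. Near each $c_j$ let $s \in S^1$ be the oriented boundary coordinate and $t \leq 0$ an outward collar coordinate. Thus $T_j$ is oriented by $ds \wedge d\theta$. Fix an area form $\Omega$ on $P$ which equals $dt \wedge ds$ near $\partial P$.

Put $\sigma_j = \pm 1$ if $\tau_j = \pm\infty$, and $\sigma_j = 0$ if $\tau_j$ is finite. Then $\ell_{T_j}$ is a positive multiple of $\sigma_j\,ds$ in the first case and of $d\theta + \tau_j\,ds$ in the second.

We call a closed $2$-form {\it collared} if near each boundary torus it equals $dt \wedge \nu$ for a closed $1$-form $\nu$ on that torus. For instance, $\Omega$ is collared on $P \times S^1$.

\subsection{Horizontal blocks}

\begin{proposition} \label{horizontal}
Let $q \geq 1$ and $p_1 + p_2 + p_3 = -1$. There is a positive contact form $\alpha$ on $P \times S^1$ with $\alpha \wedge \Omega > 0$ which induces on $T_j$ the form
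\[ q\,d\theta + p_j\,ds + A_j \sin(q\theta + p_js)\,ds \]
for some constant $A_j \neq 0$.
\end{proposition}

\begin{proof}
Realise $P$ in $\mathbb C$ as a round disc with two round holes, so that $c_j$ is given by $z = z_j + r_je^{ie_js}$ with $(e_1,e_2,e_3) = (1,-1,-1)$. Since $\sum (p_j - e_j) = 0$, there is a smooth map $f : P \to S^1$ equal to $(p_j - e_j)s$ on each $c_j$. Put
\[ \lambda = \operatorname{Re}\big(e^{i(q\theta + f)}\,dz\big). \]
With $z = a + ib$ we have $\lambda \wedge d\lambda = q\,da \wedge db \wedge d\theta > 0$, and $\lambda$ induces $-e_jr_j\sin(q\theta + p_js)\,ds$ on $T_j$. Choose a $1$-form $\beta$ on $P$ inducing $p_j\,ds$ on each $c_j$. Then $\alpha = q\,d\theta + \beta + L\lambda$ is a positive contact form for large $L$, and $\alpha \wedge \Omega = q\,\Omega \wedge d\theta$.
\end{proof}

\subsection{Vertical blocks}

By Lemma \ref{slopes}(3) we can choose one or two disjoint rectangles in $P$, each running from a circle with $\sigma_j = -1$ to a circle with $\sigma_j = 1$, which together meet every circle with $\sigma_j \neq 0$. Give each of them oriented coordinates $(H, r) \in [-1,1]^2$ such that $H = \sigma_j(1+t)$ and $r = \sigma_js + \mathrm{const}$ near an end lying on $c_j$. Extend $H$ to $P$ so that $H = \sigma_j(1+t)$ near every $c_j$.

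Define $u : P \to [-1,1]$ to be $1$ outside the rectangles. On each rectangle let $u$ be an even function of $r$ with simple zeros, non-decreasing in $|r|$, equal to $-1$ near $r = 0$ and to $1$ near $r = \pm1$. For each constant $K$, the form
\[ \omega_K = d\theta \wedge dH + Ku\,\Omega \]
is closed and collared.

\begin{proposition} \label{vertical}
A vertical block carries a positive contact form $\alpha$ such that $\alpha \wedge \omega_K > 0$ for all large $K$, and which induces on $T_j$ the form
\[ \sigma_j\,ds + u\,d\theta \quad \text{if } \sigma_j \neq 0, \qquad\qquad d\theta + (\tau_j - 1)\,ds \quad \text{if } \sigma_j = 0. \]
In the first case $u|c_j$ is a wave.
\end{proposition}

\begin{proof}
We take $\alpha = \beta + u\,d\theta$ for a $1$-form $\beta$ on $P$. Then $\alpha \wedge d\alpha = D(\beta) \wedge d\theta$, where $D(\beta) = \beta \wedge du + u\,d\beta$ is linear in $\beta$.

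Choose $\beta_0$ equal to $dr$ on the rectangles and inducing $\sigma_j\,ds$ or $(\tau_j - 1)\,ds$ on $c_j$, as appropriate. Let $\beta_1 = \operatorname{sign}(r)(1-u^2)\,dH$ on the rectangles, extended by zero. On the rectangles
\[ D(\beta_1) = (1+u^2)\,|\partial_r u|\; dH \wedge dr, \]
so $D(\beta_1)$ is non-negative on $P$ and positive where $u = 0$. Take a closed disc $\Delta \subset \operatorname{int} P$ on which it is positive, and a $2$-form on $P$ of integral zero which is positive outside $\Delta$. This $2$-form equals $d\lambda$ for some $\lambda$ inducing zero on $\partial P$. Since $D(u\lambda) = u^2d\lambda$, we have $D(\beta_1 + \delta u\lambda) > 0$ on all of $P$ for small $\delta > 0$. Hence
\[ \beta = \beta_0 + L(\beta_1 + \delta u \lambda) \]
satisfies $D(\beta) > 0$ for large $L$, and it induces the same form on $\partial P$ as $\beta_0$. Finally,
\[ \alpha \wedge \omega_K = (dH \wedge \beta + Ku^2\,\Omega) \wedge d\theta. \]
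Where $u = 0$ we have $dH \wedge \beta = dH \wedge dr > 0$, so this is positive everywhere for large $K$.
\end{proof}

\section{Left-orderability obstructs being an L-space} \label{sec: proof}

\begin{proof}[Proof of Theorem \ref{forms}]
Attach a collar $[0,1] \times T_j$ to each boundary torus of each block. Thus $W$ is a union of blocks, collars and solid tori, which we call its {\it parts}. We first construct $\alpha^\pm$ and a collared form $\omega$ on each part, and then glue.

\medskip
{\bf Step 1}. {\it The tori and solid tori.}

Let $\epsilon > 0$ be small. To each torus $T$ of Lemma \ref{decomposition} we assign forms $\eta_T^\pm$ which tend to a positive multiple of $\ell_T$ as $\epsilon \to 0$.

\begin{itemize}
\item Suppose that $T$ bounds one of the solid tori. As $\ell_T$ vanishes on the meridian, the solid torus has oriented cylindrical coordinates $(r, \mu, \psi)$, $r \leq 1$, with $d\psi$ a positive multiple of $\ell_T$. Give it the forms $\alpha^\pm = d\psi \pm \epsilon r^2 d\mu$ and $\omega = r\,dr \wedge d\mu$, and the collar coordinate $t = (r^2-1)/2$. Put $\eta_T^\pm = d\psi \pm \epsilon\,d\mu$.

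\item Otherwise, if $\ell_T$ is a multiple of an integral class, choose linear coordinates $(x,y) \in S^1 \times S^1$ on $T$ with $dy$ a positive multiple of $\ell_T$. Put $\eta_T^\pm = dy + \epsilon \sin y\,dx$.

\item In the remaining case put $\eta_T^\pm = \ell_T$.
\end{itemize}

\medskip
{\bf Step 2}. {\it The blocks and collars.}

Give a horizontal block the form $\omega = \Omega$ and the contact form $\alpha^+$ provided by Propositions \ref{JN} and \ref{horizontal}. Give a vertical block the form $\omega = \omega_K$ and the contact form $\alpha^+$ of Proposition \ref{vertical}. These do not depend on $\epsilon$.

Let $T = T_j$ be a boundary torus of a block and $\eta$ the form which $\alpha^+$ induces on it. Put $\zeta = ds$ if $\sigma_j = 0$ and $\zeta = -\sigma_j\,d\theta$ otherwise. Then $\eta$ and $\ell_T$ are admissible, and so is $\eta_T^+$ for small $\epsilon$. We claim that
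\begin{equation} \label{reach}
\eta \prec \eta_T^+ \quad \text{for all small } \epsilon.
\end{equation}
There are three possibilities.

\begin{itemize}
\item The block is vertical and $\sigma_j = 0$. Then $\ell_T \wedge \eta > 0$, and Lemma \ref{collar}(1) applies.

\item The block is horizontal and $p_j/q < \tau_j$. Put $y = q\theta + p_js$, so that $\ell_T \wedge dy > 0$. For small $\epsilon$, the two parts of Lemma \ref{collar} give $\eta \prec dy + \epsilon \sin y\,ds \prec \eta_T^+$.

\item The block is horizontal and $p_j/q = \tau_j$, or it is vertical and $\sigma_j \neq 0$. Then $j$ is not exceptional, by Proposition \ref{JN} or Lemma \ref{slopes}(2), so $\eta_T^+ = dy + \epsilon \sin y\,dx$ in the coordinates of Step 1. Write $dx = a\zeta + b\,dy$, where $a \neq 0$, and divide $\eta_T^+$ by $1 + b\epsilon \sin y$. The result is $dy + u_1(y)\zeta$ for a wave $u_1$. By Proposition \ref{horizontal} or \ref{vertical}, $\eta$ is a positive multiple of $dy + u_0(y)\zeta$ for a wave $u_0$. So Lemma \ref{collar}(2) applies.
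\end{itemize}

On the collar of $T_j$ take the contact form $\alpha^+$ given by \eqref{reach}, and put $\omega = dt \wedge \zeta$. Admissibility says exactly that $\alpha^+ \wedge \omega > 0$.

To obtain $\alpha^-$, repeat this step for $-W$ with the same order and the same $\ell_T$. This reverses the orientation of each $P$. It changes the signs of $s$, $\Omega$, $\tau_j$, $\sigma_j$, $H$ and $\zeta$, while we keep $\theta$, $t$, $r$ and $u$. So each $\omega$ is replaced by $-\omega$. We get forms $\alpha^-$ which are positive contact forms with $\alpha^- \wedge (-\omega) > 0$ for the orientation of $-W$. For the orientation of $W$ they are negative contact forms with $\alpha^- \wedge \omega > 0$. We take $K$ large enough and $\epsilon$ small enough for both signs.

\medskip
{\bf Step 3}. {\it Gluing.}

Where two parts meet, their forms $\alpha^+$ induce positively proportional forms on the common torus, and so do their forms $\alpha^-$. Rescale them and apply Lemma \ref{smoothing} to obtain smooth contact forms $\alpha^\pm$ on $W$.

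The form $\omega_Q$ on a part $Q$ equals $dt \wedge \nu$ near a boundary torus, and we extend it slightly beyond $Q$ by the same formula. There $\alpha^\pm \wedge \omega_Q = dt \wedge \nu \wedge \eta_t^\pm$, where $\eta_t^\pm$ is induced by $\alpha^\pm$. This is positive at $t = 0$, so if the smoothings are thin enough then $\alpha^\pm \wedge \omega_Q > 0$ on a neighbourhood of $Q$. Outside $Q$, cut $\omega_Q$ off within this neighbourhood by a non-negative function of $t$. It remains closed. The sum $\omega$ of the resulting forms satisfies $\alpha^\pm \wedge \omega > 0$ on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The prime summands of a graph manifold are graph manifolds, and those of an L-space are L-spaces by the K\"unneth formula \cite[Proposition 6.1]{OS2}. Some summand of $W$ has a non-trivial, and hence left-orderable, fundamental group. So we may assume that $W$ is prime.

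According to \cite[Theorem 1.4]{OS1}, an L-space has no symplectic semi-filling with disconnected boundary. That is, suppose that a compact connected symplectic $4$-manifold has disconnected boundary, and that the boundary carries a positive contact structure on whose oriented planes the symplectic form is positive. Then no boundary component is an L-space.

Take $\alpha^\pm$ and $\omega$ from Theorem \ref{forms} and, following \cite{ET}, consider the closed form $\omega + \delta\,d(t\alpha^+)$ on $[-1,1] \times W$. Its square is $2\delta\,dt \wedge \alpha^+ \wedge \omega + O(\delta^2)$, so it is symplectic for small $\delta > 0$. The plane fields $\ker\alpha^\pm$ on $\{\pm1\} \times W$ are positive contact structures for the boundary orientation. As $\omega$ is non-degenerate on them, we can orient them by $\omega$, and the symplectic form is then positive on them for small $\delta$. Therefore $W$ is not an L-space.
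\end{proof}

\begin{thebibliography}{HRRW}

\bibitem[Bo]{Bo} J.~Bowden, {\it Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. {\bf 26} (2016), 1255--1296.

\bibitem[BC1]{BC1} S.~Boyer and A.~Clay, {\it Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. {\bf 310} (2017), 159--234.

\bibitem[BC2]{BC2} S.~Boyer and A.~Clay, {\it Slope detection, foliations in graph manifolds, and L-spaces}, arXiv preprint, October 2015.

\bibitem[BGW]{BGW} S.~Boyer, C.~McA.~Gordon and L.~Watson, {\it On L-spaces and left-orderable fundamental groups}, Math. Ann. {\bf 356} (2013), 1213--1245.

\bibitem[CW]{CW} D.~Calegari and A.~Walker, {\it Ziggurats and rotation numbers}, J. Mod. Dyn. {\bf 5} (2011), 711--746.

\bibitem[ET]{ET} Y.~Eliashberg and W.~Thurston, {\it Confoliations}, University Lecture Series {\bf 13}, Amer. Math. Soc., 1998.

\bibitem[Gg]{Gg} P.~Ghiggini, {\it On tight contact structures with negative maximal twisting number on small Seifert manifolds}, Algebr. Geom. Topol. {\bf 8} (2008), 381--396.

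\bibitem[Gh]{Gh} \'E.~Ghys, {\it Groups acting on the circle}, Enseign. Math. {\bf 47} (2001), 329--407.

\bibitem[Gi1]{Gi1} E.~Giroux, {\it Convexit\'e en topologie de contact}, Comment. Math. Helv. {\bf 66} (1991), 637--677.

\bibitem[Gi2]{Gi2} E.~Giroux, {\it Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. {\bf 141} (2000), 615--689.

\bibitem[HRRW]{HRRW} J.~Hanselman, J.~Rasmussen, S.~D.~Rasmussen and L.~Watson, {\it L-spaces, taut foliations, and graph manifolds}, Compos. Math. {\bf 156} (2020), 604--612.

\bibitem[JN]{JN} M.~Jankins and W.~Neumann, {\it Rotation numbers of products of circle homeomorphisms}, Math. Ann. {\bf 271} (1985), 381--400.

\bibitem[KR]{KR} W.~Kazez and R.~Roberts, {\it $C^0$ approximations of foliations}, Geom. Topol. {\bf 21} (2017), 3601--3657.

\bibitem[Lu]{Lu} R.~Lutz, {\it Structures de contact sur les fibr\'es principaux en cercles de dimension trois}, Ann. Inst. Fourier {\bf 27} (1977), no.~3, 1--15.

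\bibitem[MZ]{MZ} T.~Massoni and J.~Zung, {\it Ziggurats, taut foliations, and contact structures}, arXiv:2608.30031.

\bibitem[Ma]{Ma} P.~Massot, {\it Geodesible contact structures on $3$-manifolds}, Geom. Topol. {\bf 12} (2008), 1729--1776.

\bibitem[Na]{Na} R.~Naimi, {\it Foliations transverse to fibers of Seifert manifolds}, Comment. Math. Helv. {\bf 69} (1994), 155--162.

\bibitem[OS1]{OS1} P.~Ozsv\'ath and Z.~Szab\'o, {\it Holomorphic disks and genus bounds}, Geom. Topol. {\bf 8} (2004), 311--334.

\bibitem[OS2]{OS2} P.~Ozsv\'ath and Z.~Szab\'o, {\it Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. {\bf 159} (2004), 1159--1245.

\bibitem[Ra]{Ra} S.~D.~Rasmussen, {\it L-space intervals for graph manifolds and cables}, Compos. Math. {\bf 153} (2017), 1008--1049.

\end{thebibliography}

\end{document}
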